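\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\tr}{\hbox{Tr}\,}
\newcommand{\gz}{g_{(0)}}
\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}

\title{Weyl Anomalies and Casimir Energies for Gravity in All Odd Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the Weyl anomaly and the black hole energies of anti-de Sitter
gravity for every even boundary dimension $d\geq4$. For an arbitrary boundary
metric, the anomaly is shown to be a combination of the Euler density and
$d/2-1$ pointwise Weyl invariants, plus a divergence. The invariants, their
coefficients and the current are all given. Such a decomposition was
previously known explicitly for $d\leq 8$, and in integrated form for Einstein
metrics. The method extends to higher curvature gravity. We also find a closed
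formula for the Casimir energy of the Kerr-anti-de Sitter black hole with all
$d/2$ rotation parameters, which had been calculated case by case for
$d\leq 8$.
\end{abstract}

\vspace{3mm}
PACS number(s): 04.20.Ha, 04.50.-h, 04.70.-s, 04.62.+v

\section{Introduction}

\qquad The gravitational field has no local energy density, but a spacetime
with a timelike boundary does carry a stress-energy tensor on that boundary
\cite{BY}. In anti-de Sitter (AdS) space this tensor diverges, and local
counterterms are needed to make it finite \cite{HS,BK,EJM,KLS}. When the
boundary dimension $d$ is even, the finite tensor has an anomalous trace and
assigns a Casimir energy to the vacuum. DeBenedictis and Viswanathan \cite{DV}
calculated both for $d=8$, the energy being that of the Schwarzschild-AdS
black hole. The counterterms have since been found through ten derivatives
\cite{BEL}, by which point they are too long to print.

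\qquad The static Casimir energy is now known for all $d$ \cite{EJM,Olea}. For
a rotating black hole the same value holds if the boundary metric is taken to
be round \cite{GPP2}. In the conformal frame defined by the Boyer-Lindquist
radius it depends on the rotation parameters \cite{AJ,DM}. Olavarria and Olea
\cite{OO} found this dependence for $d\leq8$. They left open the formula for
general $d$, and suggested that parametric integrals might give a compact
form. That formula is equation (\ref{eq:casimir}) below.

\qquad The anomaly can be generated recursively from the expansion of the bulk
metric \cite{HS,Graham2,JK}. On general grounds it is a multiple of the Euler
density (type A), plus a pointwise Weyl invariant (type B), plus a divergence
\cite{DS,Boulanger,Alexakis}. The recursion does not show what the type B part
is. For $d=8$ it has been identified by using a complete list of Weyl
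invariants \cite{CL,BR}, and no such list is available for $d\geq10$. For
general $d$, the known pieces include the type A coefficient \cite{ISTY}, the
Pfaffian of the Weyl tensor \cite{ABMO}, and the leading terms quadratic and
cubic in the Weyl tensor \cite{ABDN}.

\qquad The closest earlier result is that of Case, Khaitan, Lin, Tyrrell and
Yuan \cite[Theorem 1.2]{CKLTY}. They introduced a family of Weyl invariants,
which we normalize as $I_k$ in (\ref{eq:Ik}), and expressed the Euler number
of a compact {\em Einstein} manifold through its volume and the integrals of
the $I_k$. Our main result is that for {\em every} boundary metric in
dimension $d=2n$ the anomaly is, pointwise,
\begin{equation}
a_{(d)}=\frac{(-1)^n}{4^n(n!)^2}\left[E_d-\sum_{k=2}^{n}(-1)^{n-k}\,
\frac{n}{k}\,I_k\right]+\nabla_aJ^a . \label{eq:main}
\end{equation}
Here $E_d$ is the Euler density and $J^a$ is the local current
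(\ref{eq:current}). The integral of (\ref{eq:main}) over a compact Einstein
manifold is the theorem of \cite{CKLTY}. The proof needs no classification of
invariants. To our knowledge, (\ref{eq:main}) and (\ref{eq:casimir}) are new
for all $d\geq10$.

\subsection{The renormalized stress-energy tensor}

\qquad We first fix notation and recall the standard results that will be
used. Newton's constant and the AdS radius are set to one, spheres have
positive curvature, and $d=2n$ with $n\geq2$. Greek indices refer to the bulk
and Latin indices to the boundary. The coefficient of $u^j$ in a series $f$ is
written $[u^j]f$. Near the boundary the bulk metric is
\begin{equation}
G=dz^2+\gamma_{ab}dx^adx^b,\qquad \gamma=\frac{g(\rho)}{\rho},\qquad
\rho=e^{-2z},\qquad g=\gz+\rho g_{(2)}+\rho^2g_{(4)}+\ldots \label{eq:FG}
\end{equation}
A bulk tensor is called $O(\rho^p)$ if its components in the frame
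$(\partial_z,\rho^{1/2}\partial_a)$ are of this order. Covariant
differentiation does not lower the order. We use two results of Fefferman and
Graham \cite[Chapters 3 and 4]{FG}; see also \cite{Graham1,ISTY}.

\begin{enumerate}
\item[(i)] For every $\gz$ there is a power series $g(\rho)$ such that
\begin{equation}
R_{\mu\nu}+d\,G_{\mu\nu}=O(\rho^n),\qquad R+d(d+1)=O(\rho^{n+1}).
\label{eq:einstein}
\end{equation}
These conditions fix $g_{(2)},\ldots,g_{(d-2)}$ and the trace of $g_{(d)}$ as
local covariant expressions in $\gz$, and leave the rest free. In particular
$g_{(2)}=-P$, where
$P_{ab}=\frac{1}{d-2}\big(R_{(0)ab}-\frac{R_{(0)}}{2(d-1)}g_{(0)ab}\big)$ is
the Schouten tensor.

\item[(ii)] For any metric (\ref{eq:FG}) and any function $\omega(x)$ there is
a change of coordinates $\hat\rho=e^{2\omega}\rho+O(\rho^2)$,
$\hat x=x+O(\rho)$, given by power series in $\rho$, which preserves the form
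(\ref{eq:FG}) and replaces $\gz$ by $e^{2\omega}\gz$.
\end{enumerate}

\qquad Let $A=g^{-1}g'$, where a prime denotes $\partial_\rho$. The surfaces
of constant $\rho$ have extrinsic curvature $K^a_b=\delta^a_b-\rho A^a_b$ and
Brown-York tensor
\begin{equation}
T^{ab}_{(unren)}=\frac{1}{8\pi}\left(K\gamma^{ab}-K^{ab}\right).
\end{equation}
We renormalize by minimal subtraction \cite{HS}, discarding negative powers
and logarithms of the cutoff $\rho$. If f.p. denotes the finite part which
remains, the renormalized tensor is defined by
\begin{equation}
\int\sqrt{|\gz|}\;T^{ab}\delta g_{(0)ab}=
\hbox{f.p.}\int\sqrt{|\gamma|}\;T^{ab}_{(unren)}\delta\gamma_{ab}.
\label{eq:Tdef}
\end{equation}
Its trace is \cite{HS,Graham1}
\begin{equation}
T^a_a=-\frac{d}{8\pi}\,a_{(d)},\qquad
a_{(d)}=[\rho^n]\sqrt{\det g/\det\gz}\,. \label{eq:adef}
\end{equation}
For $d=8$ this $a_{(d)}$ is the quantity calculated in \cite{DV}. An exact
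solution may also contain a trace-free term proportional to $\rho^n\ln\rho$,
which does not affect $a_{(d)}$.

\qquad It is useful to measure the bulk curvature from its AdS value, by
setting $F^{\mu\nu}{}_{\alpha\beta}=R^{\mu\nu}{}_{\alpha\beta}+
\delta^{\mu\nu}_{\alpha\beta}$. A delta with several indices is the
determinant of ordinary deltas. On an exact solution of the Einstein equations
$F$ is the bulk Weyl tensor. For any $g(\rho)$, the Gauss, Codazzi and Riccati
equations give
\begin{eqnarray}
F^{ab}{}_{cd}&=&\rho\left(R^{ab}{}_{cd}(g)+4\delta^{[a}_{[c}A^{b]}_{d]}
-2\rho A^a_{[c}A^b_{d]}\right),\nonumber\\
F^{za}{}_{bc}&=&2\rho\,\nabla^{(g)}_{[b}A^a_{c]},\qquad\qquad
F^{za}{}_{zb}\;=\;-\rho^2\left(2A'+A^2\right)^a_b . \label{eq:F}
\end{eqnarray}
Thus $F=O(\rho)$ whether or not the field equations hold. Also, a change of
$g$ at order $\rho^n$ changes $F$ by $O(\rho^n)$.

\section{Calculations}

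\qquad We begin with the energies. For a stationary solution, take
$\delta\gz$ in (\ref{eq:Tdef}) to be the Lie derivative along
$\chi(t)\partial_t$, where $\dot\chi$ has compact support. Then $\delta\gamma$
is the Lie derivative of $\gamma$ along the same vector. Each integrand
reduces to $2\dot\chi$ times the mixed $tt$ component, so the energy is
\begin{equation}
M=-\int d^{d-1}x\sqrt{|\gz|}\;T^t_t
=-\,\hbox{f.p.}\int d^{d-1}x\sqrt{|\gamma|}\;T^t_{(unren)\,t}.
\label{eq:energy}
\end{equation}

\qquad The Kerr-AdS metric in $D=2n+1$ dimensions \cite{GLPP,GPP1} has a mass
parameter $m$ and rotation parameters $a_1,\ldots,a_n$. Put
$\Xi_i=1-a_i^2>0$. In a frame which does not rotate at infinity, the metric is
\begin{equation}
ds^2=-(1+y^2)dt^2+\frac{dy^2}{1+y^2}+y^2d\Omega^2
+\frac{2m}{U}\,\ell^2+\frac{2mU\,dr^2}{V(V-2m)}. \label{eq:kerr}
\end{equation}
Here $d\Omega^2=\sum_i(d\hat\mu_i^2+\hat\mu_i^2d\phi_i^2)$ with
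$\sum\hat\mu_i^2=1$. The Boyer-Lindquist coordinates $r,\mu_i$ are defined by
$\Xi_iy^2\hat\mu_i^2=(r^2+a_i^2)\mu_i^2$ and $\sum\mu_i^2=1$, and
\begin{eqnarray}
&&\ell=w\,dt-\sum_i\frac{a_i\mu_i^2}{\Xi_i}d\phi_i,\qquad
w=\sum_i\frac{\mu_i^2}{\Xi_i},\nonumber\\
&&U=\sum_i\frac{\mu_i^2}{r^2+a_i^2}\prod_j(r^2+a_j^2),\qquad
V=\frac{1+r^2}{r^2}\prod_j(r^2+a_j^2).
\end{eqnarray}

\qquad We choose the conformal frame in which $\rho r^2\to1$. Let $x$ be a
point of the unit sphere in $\mathbb{R}^{2n}$, and let $\Xi$ be the matrix
$\hbox{diag}(\Xi_1,\Xi_1,\ldots,\Xi_n,\Xi_n)$. The boundary metric is
\begin{equation}
\gz=\Phi^{-1}\left(-dt^2+d\Omega^2\right),\qquad
\Phi=x\cdot\Xi x=\sum_i\Xi_i\hat\mu_i^2 , \label{eq:bdry}
\end{equation}
and on the boundary $\mu_i^2=\Xi_i\hat\mu_i^2/\Phi$ and $w=1/\Phi$. The map
$x\mapsto\Xi^{1/2}x/\Phi^{1/2}$ of the sphere takes $\hat\mu_i$ to $\mu_i$ and
has Jacobian $\Phi^{-n}\prod\Xi_i$. Therefore
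\begin{equation}
\int d^{d-1}x\sqrt{|\gz|}\;f=\frac{\Omega_{d-1}}{\prod\Xi_i}\;\overline{f},
\qquad
\overline{\textstyle\prod_i\mu_i^{2j_i}}=
\frac{(n-1)!\,\prod j_i!}{(n-1+\sum j_i)!}, \label{eq:moments}
\end{equation}
where $\Omega_{d-1}=2\pi^n/(n-1)!$ and the bar is the average over the round
sphere with direction cosines $\mu_i$.

\qquad The terms containing $m$ in (\ref{eq:kerr}) are $O(\rho^n)$. The last
one behaves as $2m\,r^{-2n-2}dr^2$, and the shift
$r\to r(1+\frac{m}{2n}r^{-2n})$ removes it to this order. Hence $g(\rho)$
differs from its value at $m=0$ by $\rho^n\theta+O(\rho^{n+1})$, where
\begin{equation}
\theta_{ab}=2m\,\ell_a\ell_b+\frac{m}{n}\,g_{(0)ab}.
\end{equation}
This is trace-free because $\ell^a\ell_a=-1$, so it adds
$n\rho^n\theta^a_b/8\pi$ to the Brown-York tensor. Since
$\theta^t_t=-2mw+m/n$, we get
\begin{equation}
M=\frac{m\,\Omega_{d-1}}{4\pi\prod\Xi_i}
\left(\sum_i\frac{1}{\Xi_i}-\frac12\right)+E_{Casimir}, \label{eq:mass}
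\end{equation}
where $E_{Casimir}$ is the value of (\ref{eq:energy}) at $m=0$. The first term
is the mass found in \cite{GPP1}.

\qquad When $m=0$ we have $F=0$. The last equation in (\ref{eq:F}), with
$A(0)=-P$, then gives $g=\gz(1-\rho P/2)^2$, as in \cite{SS}. The metric
(\ref{eq:bdry}) is static, so $P^a_b$ splits into $P^t_t$ and a spatial block
$S$. Let $e_0=-\rho P^t_t/2$, and let $e_1,\ldots,e_{d-1}$ be the eigenvalues
of $-\rho S/2$. The eigenvalues of $K^a_b$ are $(1-e_j)/(1+e_j)$, and so
\begin{eqnarray}
8\pi\rho^n\frac{\sqrt{|\gamma|}}{\sqrt{|\gz|}}\,T^t_{(unren)\,t}
&=&\prod_{i=0}^{d-1}(1+e_i)\sum_{j=1}^{d-1}\frac{1-e_j}{1+e_j}\nonumber\\
&=&(1+e_0)\sum_k(d-1-2k)\,\sigma_k(e_1,\ldots,e_{d-1}).
\end{eqnarray}
Here $\sigma_k$ is the $k$th elementary symmetric polynomial. The term of
degree $n$ is $e_0\sigma_{n-1}-\sigma_n$. Using
$\sigma_n(P)=\sigma_n(S)+P^t_t\sigma_{n-1}(S)$, we find
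\begin{equation}
E_{Casimir}=\frac{\Omega_{d-1}}{8\pi\prod\Xi_i}\left(-\frac12\right)^n
\left(2\,\overline{\sigma_n(S)}-\overline{\sigma_n(P)}\right).
\label{eq:angular}
\end{equation}
An angular integral of this kind was reached by another method in \cite{OO}.
We now evaluate it for all $n$.

\qquad On the unit sphere the gradient of $\Phi$ is $2b$, with
$b=\Xi x-\Phi x$. Its Hessian is the tangential part of $2(\Xi-\Phi)$, and
$|b|^2=\Phi(q-\Phi)$ with $q=\sum\Xi_i\mu_i^2$. The round cylinder has
Schouten tensor $\hat P=\hbox{diag}(-\frac12,\frac12,\ldots,\frac12)$. The
conformal transformation law, with derivatives taken on the cylinder, reads
\begin{equation}
P=\Phi\hat P+\frac12\hat\nabla\hat\nabla\Phi-\frac{b\,b^T}{\Phi}
-\frac{|b|^2}{2\Phi}.
\end{equation}
It gives
\begin{equation}
P^t_t=-\frac q2,\qquad S=N\big|_{x^\perp}-\frac q2,\qquad
N=\Xi-\frac{(\Xi x)(\Xi x)^T}{\Phi}.
\end{equation}
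Since $Nx=0$, the eigenvalues of $P$ are those of $N-q/2$ on all of
$\mathbb{R}^{2n}$. The matrix $N$ differs from $\Xi$ by a term of rank one, so
\begin{equation}
\det(1-uN)=\prod_l(1-u\Xi_l)^2\;\sum_i\frac{\mu_i^2}{1-u\Xi_i}.
\label{eq:detN}
\end{equation}
Expanding in powers of $q$, we have
\begin{eqnarray}
(-2)^n\sigma_n(S)&=&\sum_{j=0}^n\binom{n-1+j}{j}\,q^j\,[u^{n-j}]\det(1-2uN),
\nonumber\\
(-2)^n\sigma_n(P)&=&\sum_{j=0}^n\binom{n+j}{j}\,q^j\,[u^{n-j}]\det(1-2uN).
\label{eq:shift}
\end{eqnarray}
The averages needed follow from (\ref{eq:moments}) and the multinomial
theorem:
\begin{equation}
\overline{\mu_i^2q^j}=\frac{(n-1)!\,j!}{(n+j)!}\;
[u^j]\;\frac{1}{(1-u\Xi_i)\prod_l(1-u\Xi_l)}.
\end{equation}
The factorials turn the first binomial coefficient in (\ref{eq:shift}) into
$1/(n+j)=\int_0^1\tau^{n+j-1}d\tau$ and the second into $1/n$. Thus
\begin{equation}
(-2)^n\,\overline{\sigma_n(S)}=\int_0^1\tau^{n-1}Y(\tau)\,d\tau,\qquad
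(-2)^n\,\overline{\sigma_n(P)}=\frac{Y(1)}{n}, \label{eq:averages}
\end{equation}
where
\begin{equation}
Y(\tau)=[u^n]\sum_i\frac{Z}{(1-2u\Xi_i)(1-\tau u\Xi_i)},\qquad
Z=\prod_l\frac{(1-2u\Xi_l)^2}{1-\tau u\Xi_l}.
\end{equation}

\qquad To simplify $Y$, put $\Sigma_c=\sum_i(1-cu\Xi_i)^{-1}$ and
$Z_n=[u^n]Z$. Partial fractions give
$(2-\tau)Y=[u^n](2\Sigma_2-\tau\Sigma_\tau)Z$. Logarithmic differentiation of
$Z$ gives
\begin{equation}
\Sigma_\tau Z=(n+\tau\partial_\tau)Z,\qquad
2\Sigma_2Z=\Sigma_\tau Z+(n-u\partial_u)Z .
\end{equation}
The last term has no $u^n$ coefficient, and therefore
\begin{equation}
\tau^{n-1}Y=\frac{1-\tau}{2-\tau}\,\frac{d}{d\tau}\left(\tau^nZ_n\right).
\end{equation}
In particular $Y(1)=0$. We integrate by parts in (\ref{eq:averages}), where
both boundary terms vanish, and substitute in (\ref{eq:angular}). The result
is
\begin{equation}
\boxed{\;E_{Casimir}=\frac{\Omega_{2n-1}}{4^{n+1}\pi\prod\Xi_i}
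\int_0^1\frac{\tau^n\,d\tau}{(2-\tau)^2}\;[u^n]
\prod_{i=1}^n\frac{(1-2u\Xi_i)^2}{1-\tau u\Xi_i}\;}
\label{eq:casimir}
\end{equation}

\qquad Individual coefficients are easily read off, because
\[
\frac{(1-2v)^2}{1-\tau v}=1+(\tau-4)v+(2-\tau)^2\sum_{j\geq2}\tau^{j-2}v^j .
\]
Consider a monomial of degree $n$ in which $p$ of the $\Xi_i$ occur linearly
and $s$ of them occur to higher powers. Its coefficient in the integral is
\begin{equation}
\int_0^1\tau^{2n-p-2s}\,(\tau-4)^p\,(2-\tau)^{2s-2}\,d\tau .
\end{equation}
Let $\{31\}$ denote the sum of the distinct monomials $\Xi_i^3\Xi_j$ with
$i\neq j$, and similarly for other exponents. The Casimir energies for
$D=5,7,9,11$ are
\begin{eqnarray}
E^{(5)}&=&\frac{\pi}{96\prod\Xi_i}\Big(\{2\}+7\{11\}\Big),\nonumber\\
E^{(7)}&=&\frac{\pi^2}{1280\prod\Xi_i}\Big(\{3\}-4\{21\}-29\{111\}\Big),
\nonumber\\
E^{(9)}&=&\frac{\pi^3}{322560\prod\Xi_i}\Big(15\{4\}-55\{31\}+29\{22\}
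+211\{211\}+1569\{1111\}\Big),\nonumber\\
E^{(11)}&=&\frac{\pi^4}{6193152\prod\Xi_i}\Big(14\{5\}-49\{41\}+23\{32\}
+176\{311\}\nonumber\\
&&\qquad\qquad\qquad-\,88\{221\}-655\{2111\}-4966\{11111\}\Big).
\end{eqnarray}
The first three are the cases treated in \cite{OO}. For equal rotation
parameters the four values are $3\pi/32$, $-5\pi^2/128$, $35\pi^3/3072$ and
$-21\pi^4/8192$. With $a_i=0$ and $2m=r_0^{d-2}$, equation (\ref{eq:mass})
returns the three masses of \cite{DV}.

\qquad The negative vacuum energy in seven dimensions was remarked on in
\cite{DV}. In every dimension where the static value is negative, this sign
depends on the conformal frame. Indeed the coefficient of $\Xi_1^n$ in the
integral is $1/(2n-1)>0$, so $E_{Casimir}\to+\infty$ as
$\Xi_2,\ldots,\Xi_n\to0$ at fixed $\Xi_1$.

\qquad A Casimir energy can also be shifted by finite counterterms, and
(\ref{eq:casimir}) refers to the scheme (\ref{eq:Tdef}). For $D=9$ with one
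rotation parameter it gives
\[
E^{(9)}=\frac{\pi^3\,(245-245a^2+21a^4+7a^6+a^8)}{21504\,(1-a^2)} .
\]
This is the value of \cite{OO}, where a difference from the result of
\cite{DM} is noted.

\subsection{Anomaly calculation}

\qquad From now on $\gz$ is an arbitrary metric of any signature. Instead of
expanding the determinant in (\ref{eq:adef}), we compare the volume element
with a Lagrangian whose logarithmic divergence can be found without solving
any field equations. The difference is at least quadratic in $F$, and it will
supply the Weyl invariants.

\qquad For a bulk quantity $f$ which is a Laurent series in $\rho$, define
\begin{equation}
\res{f}=[\rho^n]\left(f\sqrt{\det g/\det\gz}\right)
=\frac{1}{\sqrt{|\gz|}}\,[\rho^0]\left(\sqrt{|G|}\,f\right),
\end{equation}
where $\sqrt{|G|}$ refers to the coordinates $(z,x)$. Then $a_{(d)}=\res{1}$.
Since $\partial_z=-2\rho\partial_\rho$, the $z$ derivative of a Laurent series
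has no constant term. A bulk divergence therefore gives a boundary divergence,
\begin{equation}
\res{\nabla_\mu V^\mu}=\nabla_a\res{V^a}. \label{eq:div}
\end{equation}
Derivatives outside the brackets are always those of $\gz$.

\qquad We will use the Lovelock polynomials of $F$,
\begin{eqnarray}
X_k&=&2^{-k}\,\delta^{\alpha_1\ldots\alpha_{2k}}_{\mu_1\ldots\mu_{2k}}\,
F^{\mu_1\mu_2}{}_{\alpha_1\alpha_2}\cdots
F^{\mu_{2k-1}\mu_{2k}}{}_{\alpha_{2k-1}\alpha_{2k}},\nonumber\\
(H_k)^\lambda_\nu&=&2^{-k}\,
\delta^{\lambda\alpha_1\ldots\alpha_{2k}}_{\nu\mu_1\ldots\mu_{2k}}\,
F^{\mu_1\mu_2}{}_{\alpha_1\alpha_2}\cdots
F^{\mu_{2k-1}\mu_{2k}}{}_{\alpha_{2k-1}\alpha_{2k}},\nonumber\\
(\Pi_k)^{\alpha\beta}_{\mu\nu}&=&k\,2^{-k}\,
\delta^{\alpha\beta\alpha_3\ldots\alpha_{2k}}_{\mu\nu\mu_3\ldots\mu_{2k}}\,
F^{\mu_3\mu_4}{}_{\alpha_3\alpha_4}\cdots
F^{\mu_{2k-1}\mu_{2k}}{}_{\alpha_{2k-1}\alpha_{2k}}.
\end{eqnarray}
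Thus $X_0=1$, $X_1=R+d(d+1)$ and $\Pi_k=\partial X_k/\partial F$. Both $X_k$
and $H_k$ are $O(\rho^k)$. When a boundary tensor is used in place of $F$ it
is shown as an argument. In this notation the Euler density is
$E_d=X_n(R_{(0)})$.

\qquad The Bianchi identity gives
$\nabla_\alpha(\Pi_k)^{\alpha\beta}_{\mu\nu}=0$. Expanding the delta in $H_k$
along its first row, and contracting the delta in $\Pi_k$ in $2n+1$
dimensions, we also have
\begin{eqnarray}
(H_k)^\lambda_\mu&=&\delta^\lambda_\mu X_k
-2(\Pi_k)^{\alpha\beta}_{\mu\nu}F^{\lambda\nu}{}_{\alpha\beta},\nonumber\\
(\Pi_k)^{\lambda\nu}_{\mu\nu}&=&k(n-k+1)(H_{k-1})^\lambda_\mu .
\label{eq:algebra}
\end{eqnarray}
Under a variation $\delta G_{\mu\nu}=h_{\mu\nu}$ the curvature changes by
\begin{equation}
\delta F^{\mu\nu}{}_{\alpha\beta}=\delta R^{\mu\nu}{}_{\alpha\beta}
=-2\nabla_{[\alpha}\nabla^{[\mu}h^{\nu]}_{\beta]}
-h^{[\mu}_\lambda R^{|\lambda|\nu]}{}_{\alpha\beta}. \label{eq:deltaR}
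\end{equation}
We contract this with $\Pi_k$, put $R=F-\delta$ in the last term, and use
(\ref{eq:algebra}). The term in $X_kh^\mu_\mu$ cancels against the variation
of $\sqrt{|G|}$, which leaves
\begin{equation}
\frac{\delta(\sqrt{|G|}X_k)}{\sqrt{|G|}}=
\left(\frac12H_k+2k(n-k+1)H_{k-1}\right)^\lambda_\mu h^\mu_\lambda
-2\nabla_\alpha\left((\Pi_k)^{\alpha\beta}_{\mu\nu}\nabla^\mu h^\nu_\beta
\right). \label{eq:deltaX}
\end{equation}

\qquad Now form the combination
\begin{equation}
L=\sum_{k=0}^nc_kX_k,\qquad c_k=\left(-\frac14\right)^k\frac{(n-k)!}{k!\,n!}.
\label{eq:L}
\end{equation}
The coefficients obey $c_{k-1}+4k(n-k+1)c_k=0$. Hence all the $H_k$ except the
last cancel from the variation:
\begin{equation}
\frac{\delta(\sqrt{|G|}L)}{\sqrt{|G|}}=\frac{c_n}{2}(H_n)^\lambda_\mu
h^\mu_\lambda+\nabla_\alpha\Theta^\alpha,\qquad
\Theta^\alpha=-2\sum_{k=1}^nc_k(\Pi_k)^{\alpha\beta}_{\mu\nu}
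\nabla^\mu h^\nu_\beta . \label{eq:deltaL}
\end{equation}
This $L$ is the Lagrangian of Chern-Simons AdS gravity \cite{Cham}, and the
anomaly of that theory is known to be purely of type A \cite{BST,BOT}. We need
to evaluate $\res{L}$ on a solution of a different theory, so we require a
version of that result which holds off shell.

\qquad Let $g(\rho)$ be any power series, and consider the metrics
(\ref{eq:FG}) built from
\begin{equation}
g_s=\gz+s\left(g(\rho)-\gz\right),\qquad 0\leq s\leq1 .
\end{equation}
Along this family $h=\partial_sG$ is $O(\rho)$ and $H_n$ is $O(\rho^n)$. The
first term of (\ref{eq:deltaL}) is then $O(\rho^{n+1})$, and its bracket
vanishes. By (\ref{eq:div}), $\partial_s\res{L}_s=\nabla_a\res{\Theta^a}_s$,
where the subscript means that everything is evaluated with $g_s$. At $s=0$ we
have $A=0$, so the only curvature in (\ref{eq:F}) is
$F^{ab}{}_{cd}=\rho R_{(0)}^{ab}{}_{cd}$. There $X_k=\rho^kX_k(R_{(0)})$
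exactly, and $\res{L}_0=c_nE_d$. Integration over $s$ gives, for {\em every}
$g(\rho)$,
\begin{equation}
\res{L}=c_nE_d+\nabla_a\int_0^1ds\,\res{\Theta^a}_s . \label{eq:offshell}
\end{equation}

\qquad We apply this to a solution of (\ref{eq:einstein}). The coefficients
left free in (i) are set to zero, so that every quantity below is local and
covariant in $\gz$. Since $X_1=O(\rho^{n+1})$,
\begin{equation}
a_{(d)}=c_nE_d-\sum_{k=2}^nc_k\res{X_k}
+\nabla_a\int_0^1ds\,\res{\Theta^a}_s . \label{eq:step}
\end{equation}

\qquad It remains to write each $\res{X_k}$ as a Weyl invariant plus a
divergence. We use products of shifted Laplacians, a device which comes from
the ambient construction \cite{GJMS,FG} and was applied to renormalized
integrals in even bulk dimensions in \cite{CKLTY}. On scalars the bulk
Laplacian is
\begin{equation}
\Box f=4\rho^2f''+4(1-n)\rho f'+2\rho^2(\tr A)f'+\rho\nabla^2_{(g)}f ,
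\label{eq:box}
\end{equation}
so that $\Box(\rho^j\varphi(x))=-4j(n-j)\rho^j\varphi+O(\rho^{j+1})$. Given a
power series $f=O(\rho^k)$ with $1\leq k\leq n$, define
\begin{equation}
f^{(k)}=f,\qquad f^{(j+1)}=f^{(j)}+\frac{\Box f^{(j)}}{4j(n-j)}
\qquad(k\leq j\leq n-1).
\end{equation}
Each step removes the leading term, so $f^{(j)}=O(\rho^j)$. In particular
$\res{f^{(n)}}$ is just the leading coefficient of $f^{(n)}$. Each step also
adds only a divergence, and so (\ref{eq:div}) gives
\begin{eqnarray}
\res{f}&=&\frac{(k-1)!}{4^{n-k}(n-1)!\,(n-k)!}\;\lim_{\rho\to0}\rho^{-n}
\prod_{j=k}^{n-1}\Big(\Box+4j(n-j)\Big)f\nonumber\\
&&-\;\nabla_a\sum_{j=k}^{n-1}\frac{\res{\nabla^af^{(j)}}}{4j(n-j)} .
\label{eq:raise}
\end{eqnarray}
Accordingly we define, for $2\leq k\leq n$,
\begin{equation}
\boxed{\;I_k=\lim_{\rho\to0}\;\rho^{-n}
\prod_{j=k}^{n-1}\Big(\Box+4j(n-j)\Big)X_k\;} \label{eq:Ik}
\end{equation}

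\qquad These are pointwise Weyl invariants. To see this, first change $g$ at
order $\rho^n$. Then $X_k$ changes by $O(\rho^{n+k-1})$, and the change in
$\Box$, acting on a term of order $\rho^k$, is $O(\rho^{n+k})$. For $k\geq2$
neither affects the limit, so all solutions of (\ref{eq:einstein}) with the
same $\gz$ give the same $I_k$. Next make the change of coordinates (ii),
which preserves (\ref{eq:einstein}). The expression multiplying $\rho^{-n}$ in
(\ref{eq:Ik}) is a bulk scalar. Its leading term can be written either as
$\rho^nI_k[\gz]$ or as $\hat\rho^nI_k[e^{2\omega}\gz]$, and hence
\begin{equation}
I_k[e^{2\omega}\gz]=e^{-d\omega}I_k[\gz].
\end{equation}

\qquad Finally we insert (\ref{eq:raise}) into (\ref{eq:step}). The
coefficient of $I_k$ is
\[
-c_k\,\frac{(k-1)!}{4^{n-k}(n-1)!\,(n-k)!}
=-\frac{(-1)^k}{4^n(n!)^2}\,\frac nk .
\]
This proves (\ref{eq:main}), with the current
\begin{equation}
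J^a=\int_0^1ds\,\res{\Theta^a}_s+\sum_{k=2}^{n-1}\sum_{j=k}^{n-1}
\frac{c_k}{4j(n-j)}\res{\nabla^aX_k^{(j)}} . \label{eq:current}
\end{equation}

\qquad To compare with \cite{CKLTY}, write the ambient metric as
$\tilde g=-d\zeta^2+\zeta^2G$. Its curvature with two indices raised is
$\tilde R=\zeta^{-2}F$, and its Laplacian satisfies
$\tilde\Delta(\zeta^{-2j}f)=\zeta^{-2j-2}(\Box+4j(n-j))f$. Thus $I_k$ is the
value of $\tilde\Delta^{n-k}X_k(\tilde R)$ at $\zeta^2=\rho\to0$. This is
$2^kk!$ times the invariant called $\mathcal{P}_{k,d}$ in that paper.

\subsection{Examples}

\qquad Writing $\simeq$ for equality up to a divergence, the first cases of
(\ref{eq:main}) are
\begin{eqnarray}
64\,a_{(4)}&\simeq&E_4-I_2,\nonumber\\
-2304\,a_{(6)}&\simeq&E_6-I_3+\tfrac32I_2,\nonumber\\
147456\,a_{(8)}&\simeq&E_8-I_4+\tfrac43I_3-2I_2,\nonumber\\
-14745600\,a_{(10)}&\simeq&E_{10}-I_5+\tfrac54I_4-\tfrac53I_3+\tfrac52I_2 .
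\label{eq:cases}
\end{eqnarray}
In each line the $I_k$ are those of the dimension in question.

\qquad The two highest invariants have short boundary expressions in every
dimension. Let $W$ be the boundary Weyl tensor and
$C_{abc}=2\nabla_{[a}P_{b]c}$ the Cotton tensor. For $d>4$ let
$B=P^2-4g_{(4)}$, which is the Bach tensor divided by $d-4$. Then
$A=-P-\frac12\rho(P^2+B)+\ldots$. Expanding (\ref{eq:F}), with the boundary
version of (\ref{eq:deltaR}) for $h=-P$, gives
\begin{eqnarray}
F^{ab}{}_{cd}&=&\rho W^{ab}{}_{cd}+\rho^2\left(\nabla_{[c}C^{ab}{}_{d]}
+P^{[a}_eW^{|e|b]}{}_{cd}-2\delta^{[a}_{[c}B^{b]}_{d]}\right)+\ldots,
\nonumber\\
F^{za}{}_{bc}&=&-\rho\,C_{bc}{}^a+\ldots,\qquad\quad
F^{za}{}_{zb}\;=\;\rho^2B^a_b+\ldots
\end{eqnarray}
The leading term gives $I_n=X_n(W)$. For $k=n-1\geq2$, one application of
(\ref{eq:box}) gives
\begin{eqnarray}
I_{n-1}&=&\left(\nabla^2-2k\,\tr P\right)X_k(W)
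+4k\,\Pi_k(W)^{cd}_{ab}\left(\nabla_cC^{ab}{}_d+P^a_eW^{eb}{}_{cd}\right)
\nonumber\\
&&-\,4k^2H_{k-1}(W)^a_bB^b_a
+2^{4-k}k^2(k-1)\,\delta^{cdf\cdots}_{abe\cdots}\,C_{cd}{}^aC^{be}{}_f\,
W^{k-2}, \label{eq:Isub}
\end{eqnarray}
where the $k-2$ Weyl tensors are contracted into the remaining indices of the
delta. For $d=6$ the term in $B$ vanishes, and
$\nabla_cW^{cd}{}_{ab}=3C_{ab}{}^d$ reduces (\ref{eq:Isub}) to
\[
I_2\simeq16P^a_eW^{ebcd}W_{abcd}-4(\tr P)W^{abcd}W_{abcd}-16C^{abc}C_{abc}.
\]
The second line of (\ref{eq:cases}) is then the six-dimensional anomaly of
\cite{HS}, in the form quoted in \cite{ABMO}.

\qquad As a check in $d=8$ we take the boundary $S^2\times T^6$, which is
neither Einstein nor conformally flat. Here $E_8$ and all the divergences
vanish. Let $K^a_b$ have eigenvalues $1+\xi$ along the sphere and $1+\eta$
along the torus, and let $\kappa$ be the curvature of the sphere in the metric
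$\gamma$. Then $\rho\kappa'=(1+\xi)\kappa$, and the Einstein equations are
\begin{eqnarray}
&&\rho\xi'=5\xi+3\eta+\xi^2+3\xi\eta-\tfrac12\kappa,\qquad
\rho\eta'=\xi+7\eta+\xi\eta+3\eta^2,\nonumber\\
&&2(\rho\partial_\rho-1)(\xi+3\eta)=\xi^2+3\eta^2 .
\end{eqnarray}
Choosing the scale so that $\kappa=42\rho+\ldots$, we find
\begin{eqnarray}
&&\xi=6\rho+\tfrac{177}{4}\rho^2+\tfrac{1791}{4}\rho^3+\ldots,\qquad
\eta=-\rho-\tfrac{33}{4}\rho^2-\tfrac{807}{8}\rho^3+\ldots,\nonumber\\
&&\sqrt{\det g/\det\gz}=1-3\rho-\tfrac{21}{4}\rho^2-\tfrac{189}{8}\rho^3
-\tfrac{5985}{32}\rho^4+\ldots,\nonumber\\
&&X_2=5040\rho^2+48720\rho^3+380100\rho^4+\ldots,\nonumber\\
&&X_3=524160\rho^3+5130720\rho^4+\ldots,\qquad X_4=4838400\rho^4+\ldots
\end{eqnarray}
Hence $I_2=39836160$, $I_3=42698880$ and $I_4=4838400$. The third line of
(\ref{eq:cases}) gives $a_{(8)}=-27578880/147456=-5985/32$, in agreement with
the expansion of the determinant.

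\subsection{Further consequences}

\qquad Let $Q$ be Branson's $Q$-curvature, normalized to equal $(d-1)!$ on the
unit sphere. Graham and Zworski \cite{GZ} proved that
$\int Q=(-1)^n2^{2n-1}n!\,(n-1)!\int a_{(d)}$ on a closed Riemannian manifold.
Also $\int E_d=(4\pi)^nn!\,\chi$, where $\chi$ is now the Euler number.
Equation (\ref{eq:main}) therefore gives, on every closed Riemannian manifold
of dimension $2n$,
\begin{equation}
\int Q=\frac{(4\pi)^n(n-1)!}{2}\,\chi-\sum_{k=2}^n\frac{(-1)^{n-k}}{2k}
\int I_k .
\end{equation}

\qquad The metric variation of $\int Q$ is a non-zero multiple of the
obstruction tensor, which vanishes for conformally Einstein metrics \cite{GH}.
It follows that
\begin{equation}
\mathcal{L}_{conf}=\sum_{k=2}^n\frac{(-1)^k}{k}\,I_k
\end{equation}
is a non-trivial, pointwise Weyl invariant Lagrangian whose field equations
are solved by every Einstein metric. That such a Lagrangian exists follows
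from \cite{Alexakis,GH}. Beyond Weyl gravity in $d=4$, it had been constructed
for $d=6$ \cite{LPP} and $d=8$ \cite{BR}.

\qquad The method also applies to higher curvature gravity, where expansion
about the AdS curvature is a familiar tool \cite{Miao,BD,CL}. Let the bulk
Lagrangian $\mathcal{L}$ be a polynomial in metric contractions of the
curvature and its covariant derivatives, and let AdS space of unit radius be a
solution. We make the usual assumption that the field equations, imposed up to
terms $O(\rho^n)$, determine $g_{(2)},\ldots,g_{(d-2)}$ uniquely and locally
from $\gz$. The anomaly is proportional to $\res{\mathcal{L}}$.

\qquad Express $\mathcal{L}$ in terms of $F$. A term linear in $F$ is either a
multiple of $X_1$ or a divergence, so
\begin{equation}
\mathcal{L}=\mathcal{L}_0+\lambda X_1+\nabla_\mu V^\mu+\mathcal{L}_2,
\end{equation}
where $\mathcal{L}_0$ and $\lambda$ are constants and $\mathcal{L}_2$ is at
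least quadratic in $F$ and its derivatives. By (\ref{eq:deltaX}), $F=0$ solves
the field equations only if $\frac12\mathcal{L}_0+2n\lambda=0$, that is,
$\lambda=c_1\mathcal{L}_0$. Hence
\begin{equation}
\mathcal{L}=\mathcal{L}_0L+\nabla_\mu V^\mu+\mathcal{Y},\qquad
\mathcal{Y}=\mathcal{L}_2-\mathcal{L}_0\sum_{k=2}^nc_kX_k=O(\rho^2).
\end{equation}
No field equations were used in (\ref{eq:div}), (\ref{eq:offshell}) or
(\ref{eq:raise}). They give
\begin{equation}
\res{\mathcal{L}}\simeq\frac{(-1)^n\mathcal{L}_0}{4^n(n!)^2}\,E_d
+\frac{4^{2-n}}{(n-1)!\,(n-2)!}\lim_{\rho\to0}\rho^{-n}
\prod_{j=2}^{n-1}\Big(\Box+4j(n-j)\Big)\mathcal{Y}. \label{eq:general}
\end{equation}
Because $\mathcal{Y}$ is at least quadratic in $F$, the limit does not depend
on $g_{(d)}$ or on higher coefficients. The argument following (\ref{eq:Ik})
then shows that it is a pointwise Weyl invariant. The first term of
(\ref{eq:general}) is the type A anomaly of \cite{ISTY}, and the second is the
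whole type B anomaly.

\section{Conclusion}

\qquad We have found the type B Weyl anomaly of AdS gravity for an arbitrary
boundary metric in every even dimension $d=2n$. It is a combination of the
$n-1$ invariants $I_k$, with coefficients proportional to $(-1)^k/k$. The step
which removes any restriction on the boundary metric is the off-shell identity
(\ref{eq:offshell}), and the same identity gives the type B anomaly of higher
curvature theories. We have also obtained the Casimir energy of the general
Kerr-AdS black hole in every odd dimension $D\geq5$ as a single elementary
integral.

\qquad Neither calculation needs the covariant counterterm Lagrangian, and we
have not determined it. The invariants with $k\leq n-2$ have been left in the
finite form (\ref{eq:Ik}), without expanding them in boundary curvatures. It
would be interesting to know whether $\mathcal{L}_{conf}$ is, up to scale and
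divergences, the only Weyl invariant Lagrangian admitting all Einstein
metrics, as conjectured in \cite{BR}.

\begin{thebibliography}{99}

\bibitem{BY} J. D. Brown and J. W. York, Phys. Rev. D {\bf 47} (1993) 1407.

\bibitem{HS} M. Henningson and K. Skenderis, JHEP {\bf 07} (1998) 023.

\bibitem{BK} V. Balasubramanian and P. Kraus, Commun. Math. Phys. {\bf 208}
(1999) 413.

\bibitem{EJM} R. Emparan, C. V. Johnson and R. C. Myers, Phys. Rev. D
{\bf 60} (1999) 104001.

\bibitem{KLS} P. Kraus, F. Larsen and R. Siebelink, Nucl. Phys. B {\bf 563}
(1999) 259.

\bibitem{DV} A. DeBenedictis and K. S. Viswanathan, {\em Stress-energy tensors
for higher dimensional gravity}, arXiv preprint (November 1999).

\bibitem{BEL} P. Bueno, R. Emparan and Q. Llorens, arXiv:2204.13421.

\bibitem{Olea} R. Olea, arXiv:hep-th/0610230.

\bibitem{GPP2} G. W. Gibbons, M. J. Perry and C. N. Pope,
arXiv:hep-th/0507034.

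\bibitem{AJ} A. M. Awad and C. V. Johnson, arXiv:hep-th/0008211.

\bibitem{DM} S. Das and R. B. Mann, arXiv:hep-th/0008028.

\bibitem{OO} G. Olavarria and R. Olea, {\em Vacuum energy in Kerr-AdS black
holes}, arXiv:1308.2707.

\bibitem{Graham2} C. R. Graham, Adv. Math. {\bf 220} (2009) 1956.

\bibitem{JK} W. Jia and M. Karydas, arXiv:2109.14014.

\bibitem{DS} S. Deser and A. Schwimmer, Phys. Lett. B {\bf 309} (1993) 279.

\bibitem{Boulanger} N. Boulanger, Phys. Rev. Lett. {\bf 98} (2007) 261302.

\bibitem{Alexakis} S. Alexakis, {\em The Decomposition of Global Conformal
Invariants}, Princeton University Press (2012).

\bibitem{CL} F.-Y. Chen and H. L\"u, {\em Holographic Weyl anomaly in 8d from
general higher curvature gravity}, arXiv:2410.16097.

\bibitem{BR} N. Boulanger and D. Rovere, {\em 8D conformal gravity with
Einstein sector, and its relation to the Q-curvature}, arXiv:2511.01368.

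\bibitem{ISTY} C. Imbimbo, A. Schwimmer, S. Theisen and S. Yankielowicz,
Class. Quantum Grav. {\bf 17} (2000) 1129.

\bibitem{ABMO} G. Anastasiou, J. Bonifacio-Chavez, O. Miskovic and R. Olea,
{\em Holographic Weyl anomaly and Kounterterms in AdS gravity},
arXiv:2603.29952.

\bibitem{ABDN} R. Aros, F. Bugini, D. E. Diaz and C. N\'u\~nez-Barra,
arXiv:2603.00321.

\bibitem{CKLTY} J. S. Case, A. Khaitan, Y.-J. Lin, A. J. Tyrrell and W. Yuan,
{\em Computing renormalized curvature integrals on Poincar\'e-Einstein
manifolds}, arXiv:2404.11319.

\bibitem{FG} C. Fefferman and C. R. Graham, {\em The Ambient Metric},
Princeton University Press (2012), arXiv:0710.0919.

\bibitem{Graham1} C. R. Graham, arXiv:math/9909042.

\bibitem{GLPP} G. W. Gibbons, H. L\"u, D. N. Page and C. N. Pope, J. Geom.
Phys. {\bf 53} (2005) 49.

\bibitem{GPP1} G. W. Gibbons, M. J. Perry and C. N. Pope, Class. Quantum Grav.
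{\bf 22} (2005) 1503.

\bibitem{SS} K. Skenderis and S. N. Solodukhin, Phys. Lett. B {\bf 472} (2000)
316.

\bibitem{Cham} A. H. Chamseddine, Phys. Lett. B {\bf 233} (1989) 291.

\bibitem{BST} M. Ba\~nados, A. Schwimmer and S. Theisen, arXiv:hep-th/0404245.

\bibitem{BOT} M. Ba\~nados, R. Olea and S. Theisen, arXiv:hep-th/0509179.

\bibitem{GJMS} C. R. Graham, R. Jenne, L. J. Mason and G. A. J. Sparling,
J. London Math. Soc. {\bf 46} (1992) 557.

\bibitem{GZ} C. R. Graham and M. Zworski, Invent. Math. {\bf 152} (2003) 89.

\bibitem{GH} C. R. Graham and K. Hirachi, {\em The ambient obstruction tensor
and Q-curvature}, arXiv:math/0405068.

\bibitem{LPP} H. L\"u, Y. Pang and C. N. Pope, Phys. Rev. D {\bf 84} (2011)
064001.

\bibitem{Miao} R.-X. Miao, arXiv:1309.0211.

\bibitem{BD} F. Bugini and D. E. Diaz, arXiv:1612.00351.

\end{thebibliography}

\end{document}
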